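\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem*{TheoremSN}{Theorem}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exem}[theo]{Example}
\newtheorem{rema}[theo]{Remark}

\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\F{\mathbb F}
\def\OO{\mathcal O}\def\PP{\mathcal P}
\def\q{\mathfrak q}\def\rr{\mathfrak r}
\def\N{\mathrm N}\def\Gl{\mathrm{Gl}}\def\Sl{\mathrm{Sl}}
\def\Gal{\mathrm{Gal}}\def\FM{\mathrm{FM}}

\begin{document}

\title[The tame Fontaine--Mazur conjecture for most sets of primes]
{The tame Fontaine--Mazur conjecture in bounded dimension for most sets of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

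\begin{abstract}
Let $G_S$ be the Galois group of the maximal pro-$p$ extension of a number
field $K$ unramified outside a finite set $S$ of primes not dividing $p$. Can
$G_S$ have a $p$-adic representation with infinite image? Fontaine and Mazur
predict that it cannot. We prove a statistical form of their conjecture. Let $K$
have large degree and class number prime to $p$, and let $|S|$ lie in an explicit
range. Then for almost all $S$ the group $G_S$ is infinite, and each of its
representations of dimension up to a constant times $\sqrt{[K:\Q]}$ has finite
image. No uniformity, Galois symmetry or parity is assumed. The coefficients may
lie in any complete Noetherian local ring with finite residue field of
characteristic $p$. The same conclusion holds for the $p$-class field towers of
almost all cyclic extensions of $K$ of degree $p$ with a suitable number of
ramified primes.
\end{abstract}

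\maketitle

\section{Introduction}

\subsection{Background}
Let $p$ be any prime number, $K$ a number field, and $S$, $T$ disjoint finite
sets of finite primes of $K$, with no prime of $S$ above $p$. Let $K_S^T$ be the
largest pro-$p$ extension of $K$ which is unramified outside $S$ and completely
split at $T$ and at the archimedean places. Put $G_S^T=\Gal(K_S^T/K)$. We omit
$T$ when it is empty. By class field theory $G_S^T$ is finitely generated and
FAb: its open subgroups have finite abelianization.

A \emph{coefficient ring} is a complete Noetherian commutative local ring with
finite residue field of characteristic $p$. We say that a pro-$p$ group $G$
\emph{satisfies} $\FM(n)$ if every continuous homomorphism $G\to\Gl_n(A)$ has
finite image, for every coefficient ring $A$. This covers all representations of
dimension at most $n$ over $\overline{\Q}_p$ and over local fields of
characteristic $p$. For the groups $G_S^T$, Conjecture 5a of Fontaine and Mazur
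\cite{FM}, as strengthened by Boston \cite{B2}, reads as follows.

\begin{conjecture}
The group $G_S^T$ satisfies $\FM(n)$ for all $n$.
\end{conjecture}

Most of the evidence is of two kinds. The first concerns \emph{uniform}
quotients. Boston \cite{B1,B2} and Wingberg \cite{Wi} exclude some of these by
means of an automorphism of $K$. Hajir and Maire \cite{HM} allow this
automorphism to have fixed points, for specially chosen sets $S$ and $T$. Labute
\cite{La}, Maire \cite{Ma} and Feuerpfeil \cite{Fe} use linking numbers and cup
products instead. The second kind is automorphic and concerns odd representations
of dimension two; see Allen--Calegari \cite{AC}, Luo \cite{Lu} and the references
there. For odd $p$, Luo deduces $\FM(2)$ for the $p$-class tower of an imaginary
quadratic field of $p$-class rank two. We also mention Ohkubo's results
\cite{Oh} in dimensions two and three, for representations of the absolute Galois
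group of $\Q$ ramified only at $2$ and $\infty$.

\subsection{A sample result}\label{sample}
Call a prime $\q$ of $K$ \emph{tame} if $\N\q\equiv1\pmod p$. Proportions below
are lower densities, the primes being ordered by norm (see \S\ref{statements}).

\begin{TheoremSN}
Let $K$ be the layer of degree $N$ of the cyclotomic $\Z_p$-extension of $\Q$.
Put $s=N+\lceil3\sqrt N\rceil$ and $n=\lfloor\sqrt N/200\rfloor$. As
$N\to\infty$, each of the following proportions tends to $1$:
\begin{enumerate}
\item[(i)] among sets $S$ of $s$ tame primes of $K$, the proportion for which
$G_S$ is infinite and satisfies $\FM(n)$;
\item[(ii)] among cyclic extensions $L/K$ of degree $p$ ramified at exactly $s$
places, all of them tame primes, the proportion for which the Galois group of the
Hilbert $p$-class field tower of $L$ is infinite and satisfies $\FM(n)$.
\end{enumerate}
\end{TheoremSN}

\subsection{Motivation}
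The absence of uniform quotients is equivalent to the conjecture of Fontaine and
Mazur only when it is asserted for all number fields at once. For a single group
$G_S$ it is a weaker property, as is pointed out in \cite{Fe}. It says nothing,
for instance, about a surjection onto a Sylow pro-$p$ subgroup of $\Sl_2(\Z_p)$.
Our aim is to treat all images at once, and to do so for a typical set $S$, in
the spirit of Boston and Ellenberg \cite{BE}.

We do not prove the conjecture itself. Our results concern pro-$p$ extensions,
they bound both the dimension and $|S|$ in terms of $K$ and $T$, and they leave a
small set of exceptional $S$ undecided. They give no infinite example with
$K=\Q$ and $T=\emptyset$.

\section{Presentation of results}

\subsection{A key definition}
Let $G$ be a finitely generated pro-$p$ group. All subgroups are taken closed.
Write $[g,h]=ghg^{-1}h^{-1}$, $G_2=[G,G]$, $G_3=[G_2,G]$, and
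\[
V(G)=G/G^pG_2,\qquad W(G)=G_2/G_2^pG_3 .
\]
The commutator induces an alternating bilinear map $V(G)\times V(G)\to W(G)$
whose image spans $W(G)$.

\begin{defi}
Let $k$ be a field of characteristic $p$ and $\mu:W(G)\to k$ a non-zero additive
map. The \emph{commutator form} $\omega_\mu$ is the non-zero alternating form on
$V(G)\otimes k$ given by $\omega_\mu(g,h)=\mu([g,h])$. We let $\kappa(G)$ be the
least rank of a commutator form, over all $k$ and $\mu$. If $G$ is abelian, we put
$\kappa(G)=\infty$.
\end{defi}

\begin{exem}
Let $G=\ker(\Sl_n(\Z_p)\to\Sl_n(\F_p))$ with $n\ge2$ and $p\nmid2n$. The
commutator forms are the forms $(x,y)\mapsto\mathrm{tr}(z(xy-yx))$ with
$0\neq z\in\mathfrak{sl}_n(k)$, so $\kappa(G)=2n-2$.
\end{exem}

\subsection{Tame towers}\label{statements}
From now on we make the following hypothesis.
\begin{equation}\tag{H}
\text{The ring of $T$-integers of $K$ has class number prime to $p$.}
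\end{equation}
Let $U$ be the group of $T$-units of $K$ modulo $p$th powers, and put
\[
u=\dim_{\F_p}U=r_1+r_2-1+|T|+\delta .
\]
Here $(r_1,r_2)$ is the signature of $K$, and $\delta$ is $1$ if $\mu_p\subset K$
and $0$ otherwise.

Let $\PP$ be the set of tame primes outside $T$, and $\PP(x)$ the set of those of
norm at most $x$. The \emph{upper density} of a family of $s$-element subsets of
$\PP$ is the upper limit, as $x\to\infty$, of its proportion among the
$s$-element subsets of $\PP(x)$. Lower densities are defined likewise.

Fix integers $d\ge2$ and $m\ge1$ with $(2m+1)d<u$. We let $\eta$ denote either of
the numbers
\begin{equation}\label{eta}
\eta=p^{1-d}+2\exp(-u/40)\quad\text{(allowed if $(2m+1)d\le u/25$)},
\qquad \eta=8^u/p .
\end{equation}
The first is useful in large degree, the second for large $p$.

\begin{Theorem}\label{A}
Assume {\rm(H)}. Outside a family of upper density at most $\eta$, every set
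$S\subset\PP$ with $|S|=u+d$ has the following properties.
\begin{enumerate}
\item[(i)] The group $G_S^T$ has generator rank $d$. It is infinite if
$d\ge2+2\sqrt{u+1}$.
\item[(ii)] The group $G_S^T$ satisfies $\FM(m)$. More generally, if
$K\subset L\subset K_S^T$ and $[L:K]=p^j$ with $j<m$, then $\Gal(K_S^T/L)$
satisfies $\FM(m-j)$.
\end{enumerate}
\end{Theorem}

Thus $m$ can be of the order of $\sqrt u$ while $G_S^T$ is infinite, and (ii)
reaches layers of degree exponential in $\sqrt u$. Hypothesis (H) holds as soon
as $T$ generates the class group. So the theorem applies to every number field,
including $\Q$, once $T$ is large.

\subsection{Class field towers}
Take $T=\emptyset$. Let $\mathcal F_s(x)$ be the set of cyclic extensions $L/K$
of degree $p$ ramified at exactly $s$ places, all in $\PP(x)$.

\begin{Theorem}\label{B}
Suppose that the class number of $K$ is prime to $p$, that $m\ge2$, and that
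$d\ge4+\sqrt{8u+16}$. As $x\to\infty$, for a proportion at least $1-\eta-o(1)$ of
the fields $L\in\mathcal F_{u+d}(x)$, the Galois group of the Hilbert $p$-class
field tower of $L$ is infinite and satisfies $\FM(m-1)$.
\end{Theorem}

\subsection{Over a fixed number field}
If we fix $K$ and let $p$ grow, the hypothesis on the class number disappears.

\begin{Theorem}\label{C}
Let $n\ge1$, and let $K$ be any number field of unit rank $u\ge16(n+1)^2$. Put
$s=u+\lceil2+2\sqrt{u+1}\,\rceil$. As $p\to\infty$, the sets $S$ of $s$ tame
primes for which $G_S$ is infinite and satisfies $\FM(n)$ have lower density
$1-O_K(1/p)$.
\end{Theorem}

\subsection{Strategy of the proofs and outline}
\mbox{}

$\bullet$ \emph{Commutator forms} (Part \ref{PI}). A non-abelian representation
of dimension $n$ yields a commutator form of rank at most $2n$. Taking leading
terms of a representation is Labute's idea \cite{La}, and the quotient
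$G/G_2^pG_3$ also appears in \cite{Fe}. Here we take the leading term of the
commutators rather than that of the generators. This is why no hypothesis on the
image is needed.

$\bullet$ \emph{Counting conditions} (Part \ref{PI}). Forms of rank at most $2n$
in $d$ variables depend on at most $2nd$ parameters, and each tame prime imposes
one equation. We have about $u$ equations available, while the
Golod--Shafarevich theorem only asks for $d\approx2\sqrt u$. To show that random
equations have no solution we use B\'ezout's theorem, as Kozma and Lubotzky
\cite{KL} do for random discrete groups.

$\bullet$ \emph{The distribution of the primes} (Part \ref{PII}). The equations
are given by power residue symbols, and enough of these are equidistributed.

The two parts are combined in Part \ref{PIII}.

\part{Commutator forms}\label{PI}

\section{Linear representations}

In this section $G$ is a finitely generated pro-$p$ group.

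\begin{prop}\label{rank}
Let $\OO$ be a discrete valuation ring with residue field $k$ of characteristic
$p$. If a continuous homomorphism $\rho:G\to\Gl_n(\OO)$ has non-abelian image,
then $\kappa(G)\le2n$.
\end{prop}

\begin{proof}
The image of $G$ in $\Gl_n(k)$ is a finite $p$-group, so after conjugation it is
upper unitriangular. Let $\varpi$ be a uniformizer. Replace $\OO$ by
$\OO[t]/(t^n-\varpi)$, and conjugate $\rho$ by the diagonal matrix which
multiplies the entry $(i,j)$ by $t^{j-i}$. The entries below the diagonal were
divisible by $t^n$, so we now have
\[
\rho(g)\equiv1\pmod t\qquad\text{for all } g\in G .
\]
Let $a\ge1$ be the least valuation of an entry of
$\rho(g)\rho(h)-\rho(h)\rho(g)$, for $g,h\in G$. It is finite by hypothesis.
Suppose that it is attained at the entry $(i,j)$. The identity
$XYX^{-1}Y^{-1}-1=(XY-YX)X^{-1}Y^{-1}$ gives
\begin{equation}\label{lead}
\rho([g,h])-1\equiv\rho(g)\rho(h)-\rho(h)\rho(g)\pmod{t^{a+1}} .
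\end{equation}
Hence $\rho(G_2)\subset1+t^aM_n(\OO)$, and
\[
\mu(z)=t^{-a}(\rho(z)-1)_{ij}\bmod t
\]
is a non-zero continuous homomorphism $G_2\to k$. It is invariant under
conjugation by $G$, because $\rho\equiv1\pmod t$. So it factors through $W(G)$.

Let $X_1,\dots,X_d$ be the images under $\rho$ of a minimal set of generators of
$G$. By \eqref{lead}, the matrix of $\omega_\mu$ is the reduction of the matrix
$B\in M_d(\OO)$ with entries
\[
B_{\alpha\beta}=t^{-a}\sum_{l=1}^n
\big((X_\alpha)_{il}(X_\beta)_{lj}-(X_\beta)_{il}(X_\alpha)_{lj}\big).
\]
Over the fraction field, $B$ is a sum of $2n$ matrices of rank at most one. Its
minors of size $2n+1$ therefore vanish, and so do those of its reduction.
\end{proof}

\begin{prop}\label{sub}
If $H\subset G$ is open of index $p^j$ and $\kappa(G)>2j$, then
$\kappa(H)\ge\kappa(G)-2j$.
\end{prop}

\begin{proof}
By induction we may take $j=1$, so that $H$ is normal. Its image in $V(G)$ is a
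hyperplane. Restriction to a hyperplane lowers the rank of a form by at most $2$,
so no commutator form of $G$ vanishes on $H\times H$. This means that $H_2$
surjects onto $W(G)$. Since $H_2$ is normal in the pro-$p$ group $G$, it follows
that $H_2=G_2$. By the three subgroups lemma,
\[
G_3=[[H,H],G]\subset[[H,G],H]\subset[G_2,H]=H_3 .
\]
Thus $W(H)=W(G)$, and every commutator form of $H$ is the pullback to $V(H)$ of a
commutator form of $G$. Its rank is at least $\kappa(G)-2$.
\end{proof}

\begin{theo}\label{group}
Suppose that $G$ is FAb and $\kappa(G)>2m$. Then every open subgroup $H$ of index
$p^j$, with $j<m$, satisfies $\FM(m-j)$.
\end{theo}

\begin{proof}
Put $n=m-j$. Then $\kappa(H)>2n$ by Proposition \ref{sub}. Let
$\rho:H\to\Gl_n(A)$ be continuous, with $A$ a coefficient ring. We reduce to
valuation rings in the usual way (compare \cite{Lu}).

Let $\mathfrak p$ be a prime ideal of $A$. The Noetherian local domain
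$A/\mathfrak p$ has an injective local homomorphism to a discrete valuation ring:
see \cite[7.1.7]{EGA}, or use power series if it is a field. By Proposition
\ref{rank}, $\rho\bmod\mathfrak p$ has abelian image. Hence
$\rho(H_2)\subset1+M_n(\mathfrak n)$, where $\mathfrak n$ is the nilradical of
$A$. As $\mathfrak n$ is nilpotent, $\rho(H)$ is solvable. But the terms of the
derived series of $H$ are open, since $G$ is FAb. So $\rho(H)$ is finite.
\end{proof}

\section{Tame local relations}

\subsection{A criterion}
Fix a power $q>1$ of $p$. Put $\varepsilon=1$ if $q=2$, and $\varepsilon=0$
otherwise. Let $V=\F_p^d$. Let $\omega=(\omega_{\alpha\beta})$ be an alternating
form and $\lambda$ a linear form on $V\otimes k$. For $a,b\in V$ and $c\in\F_p$,
put
\[
Q_\omega(a)=\sum_{\alpha<\beta}\omega_{\alpha\beta}\,a^{(\alpha)}a^{(\beta)},
\qquad
F_{a,b,c}(\omega,\lambda)=\omega(b,a)-c\big(\lambda(a)+\varepsilon Q_\omega(a)\big),
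\]
where the $a^{(\alpha)}$ are the coordinates of $a$. Note that $F_{a,b,c}$ is
linear in $(\omega,\lambda)$.

\begin{defi}
A finite family of triples $(a_i,b_i,c_i)\in V\times V\times\F_p$ is
\emph{$m$-separating} if $(0,0)$ is the only pair $(\omega,\lambda)$ over
$\overline{\F}_p$ such that $\omega$ has rank at most $2m$ and
$F_{a_i,b_i,c_i}(\omega,\lambda)=0$ for all $i$ with $c_i\ne0$.
\end{defi}

By the Nullstellensatz, the same then holds over every field of characteristic
$p$.

\begin{prop}\label{criterion}
Let $G$ be a pro-$p$ group with $V(G)=V$. Suppose that $\tau_i,\sigma_i\in G$ and
$n_i\in\Z$ satisfy $\sigma_i\tau_i\sigma_i^{-1}=\tau_i^{1+qn_i}$. Let
$a_i,b_i\in V$ and $c_i\in\F_p$ be the images of $\tau_i,\sigma_i$ and $n_i$. If
the family $(a_i,b_i,c_i)$ is $m$-separating, then $\kappa(G)>2m$.
\end{prop}

\begin{proof}
Discard the indices with $c_i=0$. We may replace $G$ by $G/G_2^pG_3$, so that
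$G_2=W(G)$ is central of exponent dividing $p$. Taking $\omega=0$ in the
definition shows that the $a_i$ span $V$. So the $\tau_i$ generate $G$. The
relations give $\tau_i^q\in G_2$, and hence $g^q\in G_2$ for all $g\in G$.

Let $\omega=\omega_\mu$ be a commutator form, and put $f(g)=\mu(g^q)$. We have
$(gh)^q=g^qh^q[h,g]^{\binom q2}$ and $\binom q2\equiv\varepsilon\pmod p$.
Therefore
\[
f(gh)=f(g)+f(h)+\varepsilon\,\omega(g,h).
\]
In characteristic $2$ one has $Q_\omega(a+b)=Q_\omega(a)+Q_\omega(b)+\omega(a,b)$.
So in all cases $f-\varepsilon Q_\omega$ is a homomorphism $G\to k$, and it is
given by a linear form $\lambda$. Applying $\mu$ to
$[\sigma_i,\tau_i]=(\tau_i^q)^{n_i}$ gives $F_{a_i,b_i,c_i}(\omega,\lambda)=0$
for all $i$. Since $\omega\ne0$, its rank exceeds $2m$.
\end{proof}

\subsection{Random relations}
Put $M=(2m+1)d$. Let $\Omega$ be either $V$ or the affine hyperplane
$\{a\in V:a^{(d)}=1\}$. In both cases a linear subspace of $V$ of codimension $j$
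contains a proportion at most $p^{-j}$ of $\Omega$.

\begin{prop}\label{sieve}
Fix $c_1,\dots,c_h\in\F_p$, of which $\nu$ are non-zero. Let $a_i\in\Omega$ and
$b_i\in V$ be independent and uniformly distributed. For every real $R\ge2$, the
probability that the family $(a_i,b_i,c_i)$ is not $m$-separating is at most
$R^M\gamma^\nu$, where
\[
\gamma=1-(1-p^{-1})(1-p^{-2})(1-2/R).
\]
\end{prop}

\begin{proof}
We may assume that all $c_i$ are non-zero, so $h=\nu$. Write
$F_i=F_{a_i,b_i,c_i}$ and $\theta=(1-p^{-1})(1-p^{-2})$.

We first check that, for a fixed pair $(\omega,\lambda)\ne(0,0)$, one has
$F_i(\omega,\lambda)\ne0$ with probability at least $\theta$. If $\omega=0$, then
$F_i=-c_i\lambda(a_i)$ vanishes with probability at most $p^{-1}$. If
$\omega\ne0$, the $a\in V$ with $\omega(\cdot,a)=0$ form a subspace of
codimension at least $2$. For $a_i$ outside it, $b\mapsto\omega(b,a_i)$ is a
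non-zero additive map on $V$. It takes any given value with probability at most
$p^{-1}$. This proves the claim.

Every alternating form of rank at most $2m$ can be written
$\omega=\sum_{l=1}^my_l\wedge z_l$ with linear forms $y_l,z_l$. Let $X$ be the
affine space over $\overline{\F}_p$ of all
$(y_1,z_1,\dots,y_m,z_m,\lambda)$; it has dimension $M$. Let $Z\subset X$ be the
closed set where $(\omega,\lambda)=(0,0)$. Each $F_i$ is a polynomial of degree
at most $2$ on $X$.

Define finite lists $\mathcal C_i$ of irreducible closed subsets of $X$ as
follows. Put $\mathcal C_0=\{X\}$. To obtain $\mathcal C_i$, replace each
$C\in\mathcal C_{i-1}$ by those irreducible components of $C\cap\{F_i=0\}$ which
are not contained in $Z$. Put
\[
\Psi_i=\sum_{C\in\mathcal C_i}\deg(C)\,R^{\dim C}.
\]
Condition on $F_1,\dots,F_{i-1}$, and let $C\in\mathcal C_{i-1}$. Since $C$ has a
point outside $Z$, with probability at least $\theta$ the polynomial $F_i$ does
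not vanish identically on $C$. In that case the components of $C\cap\{F_i=0\}$
have dimension $\dim C-1$, and their total degree is at most $2\deg C$ by
B\'ezout's theorem. The contribution of $C$ is then multiplied by at most $2/R$.
Otherwise it is unchanged.

The expectation of $\Psi_i$ is thus at most $\gamma$ times that of $\Psi_{i-1}$.
So the expectation of $\Psi_\nu$ is at most $R^M\gamma^\nu$. If the family is not
$m$-separating, then $\mathcal C_\nu$ is not empty and $\Psi_\nu\ge1$. Markov's
inequality completes the proof.
\end{proof}

\part{Arithmetic results}\label{PII}

In this part $K$, $T$ and $p$ are fixed and satisfy (H), and $N=[K:\Q]$. Implied
constants may depend on $K$, $T$ and $p$. Let $q$ be the number of roots of unity
of $p$-power order in $K'=K(\mu_p)$. Tame primes split completely in $K'/K$, so
they satisfy $\N\q\equiv1\pmod q$.

\section{Class field theory}

\subsection{Preparation}
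By (H), each ideal class of $K$ contains an integral ideal
$\mathfrak c=\mathfrak a^p\mathfrak t$ with $\mathfrak t$ supported on $T$. Fix
one such ideal in each class. Remove from $\PP$ the finitely many primes dividing
these ideals; this changes no density. For each $\q\in\PP$ choose
$\pi_\q\in\OO_K$ with $(\pi_\q)=\q\mathfrak c$ for one of these $\mathfrak c$.
After multiplication by a unit, all conjugates of $\pi_\q$ have absolute value
$O(\N\q^{1/N})$.

A \emph{pointed prime} is a pair $(\q,\psi)$, where $\q\in\PP$ and
$\psi:(\OO_K/\q)^\times\to\F_p$ is a surjective homomorphism. Each $\q$ carries
$p-1$ such maps. Let $(\q_i,\psi_i)$, $1\le i\le s$, be pointed primes with the
$\q_i$ distinct, and let $S=\{\q_1,\dots,\q_s\}$. Define
\[
\varphi_i=\psi_i|_U\in U^*,\qquad
c_i=\frac{\N\q_i-1}{q}\bmod p,\qquad
\ell_{ij}=\psi_j(\pi_{\q_i})\quad(i\ne j),
\]
where $U^*=\mathrm{Hom}(U,\F_p)$.

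The Galois group of the maximal pro-$p$ extension of $K_{\q_i}$ is generated by a
generator $\tau_i$ of inertia and a Frobenius lift $\sigma_i$, with
\begin{equation}\label{tame}
\sigma_i\tau_i\sigma_i^{-1}=\tau_i^{\N\q_i}.
\end{equation}
We choose them so that, under local reciprocity, $\sigma_i$ corresponds to
$\pi_{\q_i}$ and $\tau_i$ to a unit on which $\psi_i$ takes the value $1$. We use
the same letters for their images in $G_S^T$.

\subsection{Generators and relations}
The first assertion below is a form of the theorem of Gras and Munnier \cite{GM}.

\begin{lemm}\label{cft}
The map $\chi\mapsto(\alpha_i)=(\chi(\tau_i))$ identifies
$\mathrm{Hom}(G_S^T,\F_p)$ with the space of $\alpha\in\F_p^s$ such that
$\sum\alpha_i\varphi_i=0$. Moreover
\begin{equation}\label{frob}
\chi(\sigma_i)=-\sum_{j\ne i}\alpha_j\ell_{ij}.
\end{equation}
\end{lemm}

\begin{proof}
By class field theory and (H), the abelianization of $G_S^T$ is the $p$-part of
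the quotient of $\prod_i(\OO_K/\q_i)^\times$ by the image of the $T$-units. This
gives the first assertion. Now view $\chi$ as an id\`ele class character and
evaluate it on the principal id\`ele $\pi_{\q_i}$. The archimedean places and the
primes of $T$ contribute $0$. So do the other primes outside $S$, since $\chi$ is
unramified there and the valuation of $\pi_{\q_i}$ is divisible by $p$. What
remains is \eqref{frob}.
\end{proof}

Write $d(G)$ and $r(G)$ for the generator rank and relation rank of a pro-$p$
group. We use two classical facts.

\begin{theo}[Shafarevich; Golod--Shafarevich. See {\cite[\S10.7 and \S3.9]{NSW}}]
\label{GS}\mbox{}
\begin{enumerate}
\item[(i)] For every finite $S\subset\PP$ one has $r(G_S^T)\le d(G_S^T)+u$.
\item[(ii)] A non-trivial finite $p$-group $G$ satisfies $r(G)>d(G)^2/4$.
\end{enumerate}
\end{theo}

\section{The distribution of power residue symbols}

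\subsection{A bilinear estimate}
The method of the next lemma is standard; compare \cite[\S5]{FIMR}.

\begin{lemm}\label{bilinear}
For each $\rr\in\PP(x)$ let $\xi_\rr$ be a non-trivial complex character of
$(\OO_K/\rr)^\times$, extended by zero. Let $|z_\q|\le1$. Then
\[
B:=\sum_{\rr\in\PP(x)}\Big|\sum_{\q\in\PP(x)}z_\q\,\xi_\rr(\pi_\q)\Big|
\ll x^{2-1/(6N)} .
\]
\end{lemm}

\begin{proof}
Put $k=3N$. A product $w$ of $k$ elements $\pi_\q$ with $\q\in\PP(x)$ has
coordinates $O(x^3)$ in a fixed $\Z$-basis of $\OO_K$. So it lies in a cube
$\mathcal B$ of side $Y\asymp x^3$, and $|\mathcal B|\asymp x^k$. The element $w$
determines the $k$ primes $\q$ up to order. By H\"older's inequality, there are
$\epsilon_\rr$ of modulus $1$ with
\[
B^k\ll x^{k-1}\sum_\rr\epsilon_\rr\Big(\sum_\q z_\q\xi_\rr(\pi_\q)\Big)^k
\ll x^{k-1}\sum_{w\in\mathcal B}\Big|\sum_\rr\epsilon_\rr\xi_\rr(w)\Big| .
\]
The Cauchy--Schwarz inequality then gives
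\[
B^k\ll x^{k-1+k/2}\Big(\sum_{\rr,\rr'}
\Big|\sum_{w\in\mathcal B}\xi_\rr(w)\overline{\xi_{\rr'}(w)}\Big|\Big)^{1/2}.
\]
The terms with $\rr=\rr'$ contribute $O(x^{k+1})$. If $\rr\ne\rr'$, the function
$\xi_\rr\overline{\xi_{\rr'}}$ is periodic modulo the integer
$\N\rr\,\N\rr'\le x^2$. It has mean zero by the Chinese remainder theorem. Its
sum over $\mathcal B$ is therefore $O(x^2Y^{N-1})=O(x^{k-1})$, and these terms
also contribute $O(x^{k+1})$ in total. Hence $B^k\ll x^{2k-1/2}$.
\end{proof}

\subsection{Some consequences}
Fix $1\le h<s$. Choose an ordered $s$-tuple of pointed primes uniformly at random,
with the $\q_i$ distinct and in $\PP(x)$. Consider the three blocks of data
\[
D_1=\big((\varphi_i,c_i)_{i\le h},\ (\ell_{ij})_{i,j\le h,\ i\neq j}\big),\qquad
D_2=(\varphi_j)_{j>h},\qquad D_3=(\ell_{ij})_{i\le h<j}.
\]
They take values in a finite set. A \emph{limit law} is the limit of their joint
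law along a sequence $x\to\infty$. Every such sequence has a subsequence along
which the limit exists.

\begin{prop}\label{equi}
Under every limit law, the following hold.
\begin{enumerate}
\item[(i)] Each of the vectors $(\varphi_1,\dots,\varphi_s)$ and
$(c_1,\dots,c_h)$ is uniformly distributed.
\item[(ii)] The blocks $D_1,D_2,D_3$ are independent, and $D_3$ is uniformly
distributed.
\end{enumerate}
\end{prop}

\begin{proof}
Tuples with a repeated prime have proportion $o(1)$, so we may treat the $s$
pointed primes as independent. In particular $D_1$ and $D_2$ are independent in
the limit, and it is enough to prove (i) for one pointed prime.

Fix an isomorphism $\mu_p\simeq\F_p$. For a prime $\mathfrak Q$ of $K'$ above
$\q$, the $p$th power residue symbol defines a pointed prime
$(\q,\psi_{\mathfrak Q})$. We obtain a uniform pointed prime by choosing
$\mathfrak Q$ uniformly above $\PP(x)$ and multiplying $\psi_{\mathfrak Q}$ by a
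uniform element of $\F_p^\times$. These $\mathfrak Q$ are all the primes of $K'$
of norm at most $x$, up to a proportion $o(1)$. As $[K':K]$ is prime to $p$, the
group $U$ injects into $K'^\times/K'^{\times p}$. Hence
$\Gal(K'(U^{1/p})/K')\simeq U^*$, and $\varphi_i$ is uniform by Chebotarev's
theorem. The same theorem, applied to the extension $K'(\mu_{pq})/K'$ of degree
$p$, shows that $c_i$ is uniform.

For (ii), let $e$ be a non-trivial complex character of $\F_p$. By Fourier
inversion it suffices to show that the mean of
\[
f(D_1)\,g(D_2)\,e\Big(\sum_{i\le h<j}t_{ij}\ell_{ij}\Big)
\]
tends to $0$, for all functions $f,g$ bounded by $1$ and all non-zero matrices
$(t_{ij})$ over $\F_p$. Choose $(i,j)$ with $t_{ij}\ne0$, and fix all the pointed
primes except the $i$th and the $j$th. Every factor other than
$e(t_{ij}\psi_j(\pi_{\q_i}))$ depends on at most one of these two. The sum over
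them splits into $(p-1)^2$ sums, each bounded as in Lemma \ref{bilinear}. It is
thus $O(x^{2-1/(6N)})$, uniformly in the fixed primes. Since
$|\PP(x)|\asymp x/\log x$, the mean tends to $0$.
\end{proof}

Reciprocity laws may correlate $\ell_{ij}$ with $\ell_{ji}$, and $c_i$ with
$\varphi_i$. Any such correlation among our data is internal to $D_1$, and we
shall condition on $D_1$.

\part{Proof of the main results}\label{PIII}

\section{Proof of Theorems \ref{A} and \ref{B}}

Put $s=u+d$ and $M=(2m+1)d$. We treat two cases together.

In \emph{case A} we take all $s$-tuples of pointed primes, with the $\q_i$
distinct and in $\PP(x)$. The set $S$ is then a uniform $s$-element subset of
$\PP(x)$.

In \emph{case B} we take $T=\emptyset$ and keep only the tuples with
$\varphi_1+\dots+\varphi_s=0$. By Lemma \ref{cft}, such a tuple defines a
character with $\alpha=(1,\dots,1)$, and hence a field $L\in\mathcal F_s(x)$
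ramified exactly at $S$. Each field arises from $(p-1)\,s!$ tuples, so $L$ is
uniform in $\mathcal F_s(x)$.

\begin{prop}\label{main}
In both cases, as $x\to\infty$, the probability that $d(G_S^T)=d$ and
$\kappa(G_S^T)>2m$ is at least $1-\eta-o(1)$.
\end{prop}

\begin{proof}
Let $1\le h\le u$ and $R\ge2$, to be chosen later. We describe an event, depending
only on $(D_1,D_2,D_3)$, which implies the conclusion. It is then enough to bound
the probability of its complement by $\eta$ under each limit law.

In case B we condition the limit law on $\sum\varphi_i=0$. By Proposition
\ref{equi}, $\varphi_s$ is uniform and independent of all the other data. So this
condition has probability $p^{-u}>0$, and it does not change the joint law of the
other data. Put $s'=s$ in case A and $s'=s-1$ in case B.

\medskip
\emph{Step 1: the generators.} Let $\mathcal E$ be the event that
$\varphi_1,\dots,\varphi_h$ are linearly independent and
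$\varphi_1,\dots,\varphi_{s'}$ span $U^*$. The first condition fails with
probability at most $\sum_{i=0}^{h-1}p^{i-u}\le p^{h-u}/(p-1)$. As $U^*$ has
fewer than $p^u$ hyperplanes, the second fails with probability at most
$p^{u-s'}\le p^{1-d}$. On $\mathcal E$ we have $d(G_S^T)=s-u=d$ by Lemma
\ref{cft}.

Assume $\mathcal E$. Let $J$ be the set of $j\le s'$ such that $\varphi_j$ is a
linear combination of its predecessors. Then $|J|=s'-u$, and every element of $J$
exceeds $h$. For $j\in J$ there is a unique relation
\[
\varphi_j+\sum_{i<j,\ i\notin J}a_{ij}\varphi_i=0 .
\]
Let $\chi_j$ be the corresponding character. In case A put $J'=J$. In case B put
$J'=J\cup\{s\}$, and let $\chi_s$ be the character with $\alpha=(1,\dots,1)$. In
both cases $(\chi_j)_{j\in J'}$ is a basis of $\mathrm{Hom}(G_S^T,\F_p)$. Taken in
increasing order, it identifies $V(G_S^T)$ with $V=\F_p^d$. For $i\le h$, the
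images of $\tau_i$ and $\sigma_i$ in $V$ are
\[
a_i=(\chi_j(\tau_i))_{j\in J'},\qquad b_i=(\chi_j(\sigma_i))_{j\in J'}.
\]
By \eqref{frob} they depend only on $(D_1,D_2,D_3)$.

\medskip
\emph{Step 2: the law of $(a_i,b_i)$.} Condition on $D_1$, on $J$, and on the
$\varphi_i$ with $i\le s'$ and $i\notin J$. These data determine whether
$\mathcal E$ holds, and we assume that it does. The $\varphi_j$ with $j\in J$ are
then independent, each uniform in the span of the $\varphi_i$ with $i<j$ and
$i\notin J$. So the coefficients $a_{ij}=\chi_j(\tau_i)$ are independent and
uniform. In case B we also have $\chi_s(\tau_i)=1$. Thus $a_1,\dots,a_h$ are
independent and uniform in $\Omega$, where $\Omega=V$ in case A and
$\Omega=\{a:a^{(d)}=1\}$ in case B.

Now condition further on all the $\varphi_j$ and on the $\ell_{ij}$ with $i\le h$
and $j\notin J'$. The remaining symbols $\ell_{ij}$, with $i\le h$ and $j\in J'$,
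are still independent and uniform. By \eqref{frob}, for $j\in J$ the value
$\chi_j(\sigma_i)$ is $-\ell_{ij}$ plus a quantity that has been fixed. In case B,
$\chi_s(\sigma_i)$ is $-\ell_{is}-\sum_{j\in J}\ell_{ij}$ plus a fixed quantity.
So $b_i$ is the image of $(\ell_{ij})_{j\in J'}$ under a fixed affine bijection.
It follows that $b_1,\dots,b_h$ are independent, uniform in $V$, and independent
of the $a_i$.

\medskip
\emph{Step 3: the estimate.} Suppose that $\mathcal E$ holds and that the family
$(a_i,b_i,c_i)_{i\le h}$ is $m$-separating. Then $\kappa(G_S^T)>2m$, by
\eqref{tame} and Proposition \ref{criterion}. This is the event announced above.

Under the first conditioning of Step 2, the $c_i$ are fixed. By Proposition
\ref{sieve}, the family fails to be $m$-separating with probability at most
$R^M\gamma^\nu$, where $\nu$ is the number of $i\le h$ with $c_i\ne0$. Since
$(c_1,\dots,c_h)$ is uniform, the mean of $\gamma^\nu$ is $\beta^h$, with
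\[
\beta=p^{-1}+(1-p^{-1})\gamma=1-(1-p^{-1})^2(1-p^{-2})(1-2/R).
\]
The total probability of failure is therefore at most
\begin{equation}\label{total}
p^{1-d}+\frac{p^{h-u}}{p-1}+R^M\beta^h .
\end{equation}

Suppose first that $M\le u/25$, so that $u\ge150$. Take $R=8$ and
$h=\lceil3u/4\rceil$. Then $\beta\le55/64$, and
\[
R^M\beta^h\le
\exp\Big(u\Big(\frac{\log8}{25}-\frac34\log\frac{64}{55}\Big)\Big)
\le\exp(-u/40).
\]
The second term of \eqref{total} is at most $2^{1-u/4}\le\exp(-u/40)$. This gives
the first value of $\eta$ in \eqref{eta}.

In general we have $M<u$. Take $R=2p$ and $h=M+1$. Then $\beta\le4/p$, and
\eqref{total} is at most $(3+4\cdot8^M)/p\le8^u/p$. This gives the second value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Apply Proposition \ref{main} in case A, and let $S$ satisfy its conclusion. By
Theorem \ref{GS}(i), $r(G_S^T)\le u+d$. If $d\ge2+2\sqrt{u+1}$, then
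$u+d\le d^2/4$, and $G_S^T$ is infinite by Theorem \ref{GS}(ii). This proves (i).
Since $G_S^T$ is FAb, (ii) follows from Theorem \ref{group}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Apply Proposition \ref{main} in case B, and let $L$ and $S$ satisfy its
conclusion. The $p$-class field tower of $L$ is a pro-$p$ Galois extension of $K$
unramified outside $S$. Its group over $L$ is thus a quotient of $\Gal(K_S/L)$,
which has index $p$ in $G_S$. It satisfies $\FM(m-1)$ by Theorem \ref{group}.

To see that the tower is infinite, we cut $G_S$ as in \cite{HMR}. Let $\Gamma$ be
the quotient of $G_S$ by the normal subgroup generated by
$\tau_1^p,\dots,\tau_s^p$. Then $d(\Gamma)=d$, and
$r(\Gamma)\le2(u+d)\le d^2/4$ by the hypothesis on $d$. So $\Gamma$ is infinite.
Its inertia groups at $S$ have order $p$ and map isomorphically onto $\Gal(L/K)$.
The extension of $K$ with group $\Gamma$ is therefore an infinite unramified
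pro-$p$ extension of $L$.
\end{proof}

\section{Applications}

\subsection{Along the cyclotomic $\Z_p$-extension}
We prove the theorem of \S\ref{sample}. The class number of $K$ is prime to $p$
\cite[Theorem 10.4]{Wa}, so (H) holds with $T=\emptyset$. We have $u=N-1$ for odd
$p$, and $u=N$ for $p=2$. Put $d=s-u=3\sqrt N+O(1)$ and $m=n+1$. Then
$(2m+1)d=3N/100+O(\sqrt N)$. For large $N$ we thus have $(2m+1)d\le u/25$ and
$d\ge4+\sqrt{8u+16}$. Theorems \ref{A} and \ref{B} apply with
$\eta=p^{1-d}+2\exp(-u/40)$, which tends to $0$. \qed

\subsection{Proof of Theorem \ref{C}}
For large $p$, the class number of $K$ is prime to $p$ and $\mu_p\not\subset K$.
So (H) holds with $T=\emptyset$, and $u$ is the unit rank. Put $m=n$ and
$d=\lceil2+2\sqrt{u+1}\,\rceil\le2\sqrt u+4$. Since $\sqrt u\ge2(2n+1)+2$, we have
\[
u-2(2n+1)\sqrt u\ \ge\ 2\sqrt u\ >\ 4(2n+1).
\]
Hence $(2m+1)d<u$, and Theorem \ref{A} applies with $\eta=8^u/p$. \qed

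\begin{rema}
For the sets $S$ produced by Proposition \ref{main}, every representation of
$G_S^T$ of dimension at most $m$ over a reduced coefficient ring has
\emph{abelian} image. When $d\ge4\sqrt u$, the order of magnitude $u/d$ for $m$
is best possible for this stronger conclusion.

Indeed, suppose that $n(d-n)>u+d$. Take independent characters
$\chi_1,\dots,\chi_n$ in $H^1(G_S^T,\F_p)$, and a complement $Y$ of their span.
By Theorem \ref{GS}(i), the map
\[
Y^n\to H^2(G_S^T,\F_p),\qquad(y_i)\mapsto\sum\chi_i\cup y_i,
\]
has a non-zero element in its kernel. This element gives a non-abelian
unitriangular representation in $\Gl_{n+2}(\F_p)$, with the $\chi_i$ in the first
row and the $y_i$ in the last column.
\end{rema}

\end{document}
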